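\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof that Payne's conjecture fails with one hole]
{A short proof that Payne's nodal line conjecture fails with one hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Freitas and Leylekian that a second
Dirichlet eigenfunction of a doubly-connected planar domain may have a closed
nodal line away from the boundary. The example belongs to an explicit
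one-parameter family of smooth domains, and no singular limit is involved.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain, and let
$\lambda_1<\lambda_2\leq\dots$ be the eigenvalues of
\[
\Delta u+\lambda u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\]
If $u$ is a real eigenfunction for $\lambda_2$, Courant's theorem and
orthogonality to the first eigenfunction show that the sets $\{u>0\}$ and
$\{u<0\}$ are non-empty and connected. They are the nodal domains of $u$, and
the closure of $\{x\in\Omega:u(x)=0\}$ is its nodal line. The following
prediction was made in~\cite{P67}.

\begin{conjecture}[Payne, 1967]
On a planar domain, the nodal line of a second eigenfunction is never a closed
curve.
\end{conjecture}

Payne proved this for domains which are symmetric about a line and convex in
the orthogonal direction~\cite{P73}. P\"utter adapted his argument to
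simply-connected domains with circular symmetry~\cite{Pu90}; see~\cite{B26} for
an extension. The convex case is due to Melas~\cite{M92} and
Alessandrini~\cite{A94}, and a recent preprint of Chen, Long and
Zhang~\cite{CLZ26} treats all bounded simply-connected domains.

In the opposite direction, M.~and T.~Hoffmann-Ostenhof and
Nadirashvili~\cite{HHN97} found a counterexample with many holes, and asked how
few would suffice. Dahne, G\'omez-Serrano and Hou~\cite{DGH21} reached six with
computer assistance. Building on the unbounded example of~\cite{FK07}, Freitas
and Leylekian~\cite{FL25} then showed that one hole is enough. Our purpose is
to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{FL25}}]\label{thm:main}
On some bounded doubly-connected domain in $\R^2$, the nodal line of a second
eigenfunction is a Jordan curve disjoint from the boundary.
\end{theorem}

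\begin{remark}
As in~\cite{FL25}, the domain obtained is smooth and symmetric about a line,
its second eigenvalue is simple, and the nodal line surrounds the hole.
\end{remark}

The general strategy is the sliding procedure of~\cite{FL25}: a thin annulus
crosses an elongated room, and one is moved relative to the other while a
reflection symmetry is preserved. In that paper the width of the annulus is a
second parameter. The necessary information on the eigenfunctions comes from
letting it tend to zero, by means of Mosco convergence and estimates up to the
boundary. One then follows the contact between the nodal line and the boundary
during the motion.

We dispense with both steps. First, the width is fixed from the start. The
information on the eigenfunctions comes from a single maximum principle, which
is a consequence of the one-dimensional Poincar\'e inequality. The room slides
radially, so that at each end of the motion one boundary component is a circle,
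and the argument of Payne and P\"utter applies to the angular derivative.
Second, we follow one number instead of the nodal line. It turns out that this
line is closed as soon as the eigenfunction vanishes at a given point on the
far side of the annulus, and the intermediate value theorem provides such a
zero.

Section~\ref{sec:family} describes the domains and reduces
Theorem~\ref{thm:main} to two statements, which are proved in
Sections~\ref{sec:nodal} and~\ref{sec:zero}. A routine continuity lemma is left
to the appendix. Beyond Courant's theorem, the min-max principle and standard
elliptic regularity, the proof is self-contained.

\section{A family of domains with a sliding room}\label{sec:family}

We use Cartesian coordinates $(x,y)$ and polar coordinates $(r,\theta)$, and
identify the $x$-axis with~$\R$.

\begin{definition}
Let $h=10^{-4}$. Fix a smooth, even, $2\pi$-periodic function $w$ which is
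non-increasing on $[0,\pi]$, equals $10$ on $[0,1/90]$ and vanishes on
$[1/80,\pi]$. For $t\in[0,1]$, set
\[
\Omega_t=\bigl\{\,100-t\,w(\theta)<r<100+h+(1-t)\,w(\theta)\,\bigr\}.
\]
\end{definition}

Each $\Omega_t$ is smooth, bounded, doubly-connected and symmetric about the
$x$-axis, and it contains the annulus $A=\{100<r<100+h\}$; see
Figure~\ref{fig}. It meets the $x$-axis in the two intervals
\[
\tau=(-100-h,\,-100)\qquad\text{and}\qquad\sigma_t=(100-10t,\ 110+h-10t).
\]
The inner boundary of $\Omega_0$ and the outer boundary of $\Omega_1$ are
circles centred at the origin.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.52]
\foreach \sh/\ri/\ro/\lab in {0/2.5/4.15/0, 9/1.75/3.4/0.5, 17.3/1/2.65/1}{
\begin{scope}[xshift=\sh cm]
\filldraw[fill=gray!25,even odd rule]
 (-12:\ro) arc (-12:12:\ro) -- (15:2.65) arc (15:345:2.65) -- cycle
 (-12:\ri) arc (-12:12:\ri) -- (15:2.5) arc (15:345:2.5) -- cycle;
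\draw[red,very thick] (\ri,0)--(\ro,0) node[right,black] {$\sigma_t$};
\draw[red,very thick] (-2.5,0)--(-2.65,0) node[left,black] {$\tau$};
\node at (0,-3.3) {$t=\lab$};
\end{scope}}
\end{tikzpicture}
\caption{A sketch of the domains $\Omega_t$, not to scale.}\label{fig}
\end{figure}

The first statement is a criterion for the nodal line to be closed.

\begin{theorem}\label{thm:criterion}
If a second eigenfunction of $\Omega_t$ vanishes at a point of $\tau$, then its
nodal line is a Jordan curve contained in $\Omega_t$, which separates the two
boundary components.
\end{theorem}

The second says that the criterion is met.

\begin{proposition}\label{prop:zero}
The eigenvalue $\lambda_2(\Omega_t)$ is simple for all $t\in[0,1]$. Given
$q\in\tau$, there is $t\in[0,1]$ for which the corresponding eigenfunction
vanishes at $q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:criterion} with a value of $t$ given by
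Proposition~\ref{prop:zero}.
\end{proof}

\section{The nodal line in a domain with a sliding room}\label{sec:nodal}

This section contains the proof of Theorem~\ref{thm:criterion}. We start with
the maximum principle, which is the only place where the particular constants
matter.

\begin{lemma}\label{lem:max}
Let $U$ be either $A$ or an open subset of $\Omega_t\setminus\sigma_t$. If
$v\in C^\infty(\overline{\Omega_t})$ satisfies
$\Delta v+\lambda_2(\Omega_t)v=0$ and $v\leq0$ on $\partial U$, then $v\leq0$
in $U$.
\end{lemma}

\begin{proof}
Put $s=100-10t\geq90$. On the rectangle $(s,s+9)\times(-1,1)$ we have
$|\theta|<1/90$ and $s<r<s+10$. The rectangle therefore lies in $\Omega_t$, and
\[
\lambda_2(\Omega_t)\leq\pi^2\Bigl(\frac4{81}+\frac14\Bigr)<\frac{\pi^2}3.
\]

Next, every vertical segment in $U$ is shorter than $\sqrt3$. Indeed, a segment
in $A$ has length at most $2\sqrt{(100+h)^2-100^2}<0.3$. Points of
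$\Omega_t\setminus A$ satisfy $|\theta|<1/80$ and $r<111$, hence $x>0$ and
$|y|<1.4$. So a vertical segment in $\Omega_t\setminus\sigma_t$ which is not
contained in $A$ stays on one side of the $x$-axis, and its part in
$\{|y|\geq1.4\}$ lies in $A$. Its length is at most $1.4+0.3<\sqrt3$.

The function $f=\max(v,0)$ is Lipschitz and vanishes on $\partial U$, so
$f\in H^1_0(U)$. The Poincar\'e inequality on vertical segments, and the
equation tested against $f$, give
\[
\frac{\pi^2}3\int_Uf^2\leq\int_U|\nabla f|^2=\lambda_2(\Omega_t)\int_Uf^2.
\]
Hence $f=0$ in $U$.
\end{proof}

For the rest of this section, $u$ is any second eigenfunction of $\Omega_t$.

\begin{corollary}\label{cor:even}
The function $u$ takes both signs on $\sigma_t$, and it is even in $y$.
\end{corollary}

\begin{proof}
If $u$ or $-u$ were non-positive on $\sigma_t$, it would be non-positive
everywhere, by Lemma~\ref{lem:max} with $U=\Omega_t\setminus\sigma_t$. This
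proves the first claim. The function $u(x,y)-u(x,-y)$ lies in the second
eigenspace and vanishes on $\sigma_t$, so by the first claim it is zero.
\end{proof}

The next fact is well known (see \cite[p.~633]{HHN97} or
\cite[Lemma~2.1]{CLZ26}), and we recall the usual proof.

\begin{lemma}\label{lem:regular}
If $p\in\Omega_t$ and $u(p)=0$, then $\nabla u(p)\neq0$. In particular, $p$
lies in the closure of both nodal domains.
\end{lemma}

\begin{proof}
Suppose that $\nabla u(p)=0$. As $u$ is analytic, its Taylor series at $p$
starts with a non-zero homogeneous polynomial of degree at least two, which is
harmonic by the equation. So there are four short segments issuing from $p$, in
cyclic order, on which $u$ is alternately positive and negative (except at
$p$). Since $\{u>0\}$ is open and connected, the first and third segments,
shortened if necessary, can be completed to a simple closed polygon in
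$\{u>0\}\cup\{p\}$. This polygon separates the second segment from the fourth,
although $\{u<0\}$ is connected.
\end{proof}

We can now read off the sign of $u$ near the boundary from its signs at three
points of the axis. As in~\cite{HHN97,DGH21}, a closed curve in one nodal
domain is used to confine the other. Here the curve comes from the symmetry,
which plays a similar role in~\cite[Lemma~3.1]{FL25}. By ``near $\Gamma$'' we
mean in the intersection of $\Omega_t$ with a neighbourhood of $\Gamma$.

\begin{lemma}\label{lem:signs}
Let $a<b<c$, with $a\in\tau\cup\sigma_t$ and $b,c\in\sigma_t$, and assume that
$u(b)<0<u(c)$.
\begin{enumerate}
\item If $u(a)>0$, then $u>0$ near the outer boundary.
\item If $u(a)>0$ and $a\in\sigma_t$, then also $u>0$ near the inner boundary.
\item If $u(a)<0$ and $a\in\tau$, then $u<0$ near the inner boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the nodal domain containing $a$, let $D'$ be the other one, and let
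$d$ be whichever of $b,c$ lies in $D$. Join $a$ to $d$ by a path in $D$. Since
$u$ is even, we may replace $(x,y)$ by $(x,|y|)$ and assume that the path lies
in $\{y\geq0\}$. Returning along its mirror image, we obtain a closed curve
$\gamma$ in $D$. Let $n(p)$ be its winding number about $p\notin\gamma$. For
$p$ on the axis, the argument of $z-p$ can be taken in $[0,\pi]$ as $z$ runs
along the upper path, and the lower path contributes the same variation.
Therefore
\[
n(p)\neq0\iff a<p<d\qquad(p\in\R\setminus\gamma).
\]
Being locally constant, $n$ is constant on $D'$, and also on a neighbourhood of
each boundary component $\Gamma$. If these two constants differ, the
neighbourhood misses $D'$. By Lemma~\ref{lem:regular}, $u$ then has the strict
sign of $u(a)$ near $\Gamma$.

The point $-100-h$ is on the outer boundary and $-100$ is on the inner one. If
$u(a)>0$, then $d=c$, $b\in D'$ and $n(b)\neq0$. On the other hand
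$n(-100-h)=0$, and $n(-100)=0$ when $a\in\sigma_t$. This gives (1) and (2). In
case (3) we have $d=b$, $c\in D'$ and $n(c)=0\neq n(-100)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $u(q)=0$ with $q\in\tau$. Evenness gives $\partial_yu(q)=0$, so
$\partial_xu(q)\neq0$ and $u$ takes both signs on $\tau$. By
Corollary~\ref{cor:even}, after changing the sign of $u$ if necessary, there
are $b<c$ in $\sigma_t$ with $u(b)<0<u(c)$. Parts (1) and (3) of
Lemma~\ref{lem:signs} show that $u>0$ near the outer boundary and $u<0$ near
the inner one. Thus the nodal line is a compact subset of $\Omega_t$.

By Lemma~\ref{lem:regular} it is a one-dimensional manifold, so any of its
components $C$ is a smooth Jordan curve, across which $u$ changes sign. Being
connected, the two nodal domains lie on opposite sides of $C$, and hence so do
the two boundary components. Every zero of $u$ in $\Omega_t$ is in the closure
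of both nodal domains, and therefore belongs to $C$.
\end{proof}

\section{Existence of an eigenfunction vanishing on the far side}\label{sec:zero}

We turn to Proposition~\ref{prop:zero}. The following lemma is the
differentiation argument of Payne~\cite{P73}, in the angular form used by
P\"utter~\cite{Pu90}.

\begin{lemma}\label{lem:payne}
A second eigenfunction of $\Omega_t$ cannot be positive near both boundary
components. If $t=0$ it cannot be positive near the outer one, and if $t=1$ it
cannot be positive near the inner one.
\end{lemma}

\begin{proof}
Suppose that $u$ violates one of these assertions. Then every boundary
component is either a circle centred at the origin, or has $u>0$ near it. The
function $v=\partial_\theta u=x\partial_yu-y\partial_xu$ satisfies the same
equation as $u$, and we claim that $v\leq0$ on the boundary of
$U=\Omega_t\cap\{y>0\}$. It vanishes on the axis because $u$ is even, and on a
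circular boundary component because $u=0$ there. At any other point
$(r,\theta)$ of $\partial U$, the monotonicity of $w$ gives
$(r,\theta-\varepsilon)\in\overline{\Omega_t}$ for small $\varepsilon>0$. Thus
$u(r,\theta-\varepsilon)\geq0=u(r,\theta)$, which proves the claim.

By Lemma~\ref{lem:max}, $\partial_\theta u\leq0$ in $U$. Start from a point of
$\Omega_t\setminus A$ with $0\leq\theta<\pi$ and increase $\theta$, keeping $r$
fixed. Since $w(\pi)=0$, we meet $\partial\Omega_t$ at the latest when
$\theta=\pi$. Until then $u$ does not increase, so $u\geq0$ at the starting
point. By evenness, $u\geq0$ on $\overline{\Omega_t}\setminus A$.
Lemma~\ref{lem:max}, applied to $-u$ on $A$, now gives $u\geq0$ everywhere, a
contradiction.
\end{proof}

Call a second eigenfunction $u$ of $\Omega_t$ \emph{ascending} if
$u(b)<0<u(c)$ for some $b<c$ in $\sigma_t$. The idea of bounding the
multiplicity by excluding eigenfunctions with one sign near the boundary goes
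back to Lin~\cite{L87}.

\begin{lemma}\label{lem:simple}
For every second eigenfunction $u$ of $\Omega_t$, exactly one of $u$ and $-u$
is ascending. Moreover, $\lambda_2(\Omega_t)$ is simple.
\end{lemma}

\begin{proof}
At least one is ascending, by Corollary~\ref{cor:even}. If both were, one of
them would have the signs $+,-,+$ at three points $a<b<c$ of $\sigma_t$. By
parts (1) and (2) of Lemma~\ref{lem:signs} it would be positive near both
boundary components, contrary to Lemma~\ref{lem:payne}.

Let $E$ be the second eigenspace. The ascending functions and their opposites
split $E\setminus\{0\}$ into two disjoint non-empty open sets. This forces
$\dim E=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
By Lemma~\ref{lem:simple}, $\lambda_2(\Omega_t)$ is simple and has a unique
ascending eigenfunction $u_t$ of $L^2$-norm one. Fix $q\in\tau$. If $u_0(q)>0$,
then $u_0$ is positive near the outer boundary, by Lemma~\ref{lem:signs}(1). If
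$u_1(q)<0$, then $-u_1$ is positive near the inner boundary, by
Lemma~\ref{lem:signs}(3). Lemma~\ref{lem:payne} excludes both, so
\[
u_0(q)\leq0\leq u_1(q).
\]
The function $t\mapsto u_t(q)$ is continuous (Lemma~\ref{lem:continuity}), and
therefore has a zero in $[0,1]$.
\end{proof}

\appendix
\section{Continuity of the eigenfunctions at an interior point}

For completeness, we include the standard compactness argument for the
eigenfunctions $u_t$ defined above.

\begin{lemma}\label{lem:continuity}
For $q\in\tau$, the function $t\mapsto u_t(q)$ is continuous on $[0,1]$.
\end{lemma}

\begin{proof}
Let $t_n\to t$. The maps $\Phi_n(r,\theta)=(r+(t-t_n)w(\theta),\theta)$ are
diffeomorphisms from $\Omega_t$ onto $\Omega_{t_n}$, and tend to the identity
in $C^1(\overline{\Omega_t})$. Composition with $\Phi_n$ changes $L^2$-norms
and Dirichlet integrals by factors tending uniformly to one, so
$\lambda_2(\Omega_{t_n})\to\lambda_2(\Omega_t)$ by the min-max principle.

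Along a subsequence, $u_{t_n}\circ\Phi_n$ converges weakly in
$H^1_0(\Omega_t)$, and strongly in $L^2$, to a function $u$ of norm one. By
interior elliptic estimates we may also assume that $u_{t_n}$ converges in
$C^2$ on compact subsets of $\Omega_t$, necessarily to $u$. Hence $u$ is a
second eigenfunction, and $u=\pm u_t$. If $-u$ were ascending, so would be
$-u_{t_n}$ for large $n$, contrary to Lemma~\ref{lem:simple}. Thus $u=u_t$.
Since this applies to every subsequence of $(t_n)$, we have
$u_{t_n}(q)\to u_t(q)$.
\end{proof}

\end{document}
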